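\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\pe}{\mathbb{P}^{\mathcal{E}}}
\newcommand{\Ee}{\mathbb{E}^{\mathcal{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\eps}{\varepsilon}

\title{The slow random walk on a Galton--Watson tree:\\ ultrametric scaling limit and a law of the iterated logarithm for the favourite sites}
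\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random walk in random environment on a supercritical Galton--Watson tree in the slow regime $\psi(1)=\psi'(1)=0$. Hu and Shi proved that $|X_n|/(\log n)^2$ converges in law, and that positions at times of order $n$ apart are asymptotically independent. We obtain the scaling limit at arbitrary times, for almost every environment. The subtree spanned by $X_{t_1},\dots,X_{t_p}$, divided by $(\log n)^2$, converges to a tree whose shape is given by the ultrametric $\lim \log|t_i-t_j|/\log n$ and whose edges have independent lengths with explicit laws. Hu and Shi also proved that the most visited sites are tight, and left open whether they almost surely settle in a finite set. We show that they do not. Their generation, divided by $(\log n)^2\log\log\log n$, has upper limit $8/(\pi^2\sigma^2)$.
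\end{abstract}

\section{Introduction}

The environment is built from a random vector $(A_1,\dots,A_N)$ of positive numbers, whose length $N\geq0$ is also random. Starting from a root $\phi$, each vertex $x$ receives an independent copy $(A(x^1),\dots,A(x^{N_x}))$ of this vector and has children $x^1,\dots,x^{N_x}$. This produces a Galton--Watson tree $\T$ with marks. We call the marked tree $\en$, its law $P$, and the marked subtree rooted at $z$ is $\en_z$. We write $|x|$ for the generation of $x$, $\pa x$ for its parent and $x_i$ for its ancestor in generation $i$. The relation $z\leq x$ means that $z$ is $x$ or an ancestor of $x$, $x\wedge y$ is the last common ancestor, and $d$ is the graph distance. The root is given a parent $\pa\phi\notin\T$. We assume that, for some constants $N_0$ and $\alpha$,
\begin{equation}\label{hyp}
E[N]>1,\qquad N\leq N_0\quad\text{and}\quad |\log A_i|\leq\alpha\quad\text{a.s.}
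\end{equation}
The potential is $V(x):=-\sum_{\phi<z\leq x}\log A(z)$, with $V(\phi)=V(\pa\phi)=0$. The edge between $\pa x$ and $x$, called the edge $x$, has conductance $\mu(x):=e^{-V(x)}$. We regard $\mu$ as a measure on $\T$ and call it mass. Let $\pi(x)$ be the sum of the conductances at $x$. The walk $(X_n)$ starts from $\phi$ and moves according to
\[
p(x,x^i)=\mu(x^i)/\pi(x),\qquad p(x,\pa x)=\mu(x)/\pi(x),\qquad p(\pa\phi,\phi)=1 .
\]
Its quenched law is $\pe$ and its annealed law is $\p$. A star, as in $P^*$ and $\p^*$, indicates conditioning on non-extinction. With $\psi(t):=\log E[\sum_{|x|=1}e^{-tV(x)}]$, the slow regime is defined by
\begin{equation}\label{slow}
\psi(1)=\psi'(1)=0 .
\end{equation}
We put $\sigma^2:=\psi''(1)>0$, and assume \eqref{hyp} and \eqref{slow} throughout.

The walk is then null recurrent \cite{LPem,Far}. Faraud, Hu and Shi \cite{FHS} showed that its largest generation up to time $n$ is of order $(\log n)^3$. Andreoletti and Debs \cite{AD} asked how the visited sites are spread over the tree and where their common ancestors lie. They found that the generations of order $(\log n)^2$ carry the most visited sites in mean, and Andreoletti and Chen \cite{AC} proved that these generations carry the range in probability. Hu and Shi \cite{HS16} proved that $|X_n|/(\log n)^2$ converges in law. They also showed that the positions at times $s_1n<\dots<s_pn$ are asymptotically independent, in $P^*$-probability.

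When $\psi(1)=0>\psi'(1)$, the walk and its trace have scaling limits built from Brownian or stable trees \cite{AR,dR}. Under \eqref{slow}, the independence just recalled shows that a linear rescaling of time keeps no record of the way the walk goes from one branch to another. Our first aim is to find the limit which does.

Let $0=t_0\leq t_1\leq\dots\leq t_p$ be integers depending on $n$, such that
\begin{equation}\label{times}
\frac{\log(1+t_i-t_{i-1})}{\log n}\longrightarrow a_i\in[0,\infty),\qquad 1\leq i\leq p .
\end{equation}
Any times bounded by a power of $n$ satisfy this along a subsequence. For an interval $I=\{i,\dots,j\}\subset\{1,\dots,p\}$ put
\[
a_I^-:=\max(0,a_{i+1},\dots,a_j),\qquad a_I^+:=\min(a_i,a_{j+1}),\qquad\text{where } a_{p+1}:=\infty .
\]
We call $I$ a \emph{block} if $a_I^-<a_I^+$. Thus a block is a group of times much closer to one another than to all the others. Let $g(x):=\tanh(x)/x$ and $g(0):=1$.

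\begin{The}\label{Th1}
For $P^*$-almost every environment, and for all sequences of times satisfying \eqref{times}, under $\pe$,
\begin{equation}\label{main}
\Big(\frac{\sigma^2\,d(X_{t_i},X_{t_j})}{(\log n)^2}\Big)_{0\leq i<j\leq p}\ \xrightarrow{\ \mathrm{law}\ }\ \Big(\sum_{I:\ \#(I\cap\{i,j\})=1}\Lambda_I\Big)_{0\leq i<j\leq p}.
\end{equation}
The sum is over blocks, and the $\Lambda_I$ are independent non-negative variables with
\[
E\big[e^{-\lambda^2\Lambda_I/2}\big]=g(\lambda a_I^+)/g(\lambda a_I^-),\qquad\lambda\geq0 .
\]
\end{The}

Two blocks are nested or disjoint, so the limit is a tree with one edge for each block. The genealogy of the visited sites copies the hierarchy of their visiting times. For $p=1$ we recover the limit law of \cite{HS16}, now for almost every environment. For $t_1=n$ and $t_2=n+\lfloor n^a\rfloor$ with $0<a<1$, the limit has a trunk and two branches. Their lengths are independent, with transforms
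\[
\frac{a\tanh\lambda}{\tanh a\lambda},\qquad\frac{\tanh a\lambda}{a\lambda},\qquad\frac{\tanh a\lambda}{a\lambda}.
\]
The trunk vanishes with probability $a$, and the two limiting generations have correlation $1-a^4$. So the walk ages, and the relevant variable is the logarithm of the time lag divided by $\log n$. Behaviour of this kind is known in physics as dynamical ultrametricity, see Bertin and Bouchaud \cite{BB} for the critical trap model.

Our second result concerns the favourite sites. Let $\lo(x,n):=\sum_{k=1}^n\un_{\{X_k=x\}}$, let $\mathbb F_n$ be the set of maximisers of $\lo(\cdot,n)$ on $\T$, and let $\mathcal U$ be the finite set of maximisers of $\pi$ on $\T$. Hu and Shi \cite{HS15} proved that $\p^*(\mathbb F_n\subset\mathcal U)\to1$. After their Corollary 2.2 they leave open whether $\mathbb F_n\subset\mathcal U$ holds almost surely for all large $n$. Chen, de Raph\'elis and Hu \cite{CRH} showed that this is true in the diffusive regime and false in the polynomially subdiffusive one. Write $\log_3n:=\log\log\log n$.

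\begin{The}\label{Th2}
$\p^*$-almost surely,
\begin{equation}\label{LIL}
\limsup_{n\to\infty}\frac{\min_{x\in\mathbb F_n}|x|}{(\log n)^2\log_3n}=\limsup_{n\to\infty}\frac{\max_{x\in\mathbb F_n}|x|}{(\log n)^2\log_3n}=\kappa_0:=\frac{8}{\pi^2\sigma^2}.
\end{equation}
Moreover there is a constant $c_0>0$ such that, $\p^*$-almost surely, for all large $n$,
\begin{equation}\label{gap}
\mathbb F_n\subset\mathcal U\cup\{x:\ |x|\geq c_0(\log n)^2/\log_3n\}.
\end{equation}
\end{The}

The answer to the question is therefore negative. By \eqref{gap}, the favourite sites jump between $\mathcal U$ and the critical generations of \cite{AD}, up to factors $\log_3 n$. The normalisation and the constant in \eqref{LIL} are the same as in the law of the iterated logarithm for Sinai's walk \cite{HS98}.

Theorem \ref{Th1} rests on a statement about the environment alone. For $z\leq x$ let
\[
\Delta(z,x):=\max_{z\leq u\leq v\leq x}\big(V(u)-V(v)\big)
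\]
be the highest barrier met on the way from $x$ back to $z$. The \emph{accessible set} is $\A_h:=\{x\in\T:\Delta(\phi,x)<h\}$.

We read the potential backwards. Consider the Polish space of continuous paths $w:[0,\zeta(w)]\to\mathbb R$ with $w(0)=0$, with distance $|\zeta-\zeta'|+\sup_t|w(t\wedge\zeta)-w'(t\wedge\zeta')|$. Given a scale $L$ and $z\leq x$, let $w_{x,z}$ be the piecewise linear path with
\[
w_{x,z}(\sigma^2i/L^2)=\big(V(x_{|x|-i})-V(x)\big)/L,\qquad 0\leq i\leq d(x,z),
\]
and let $w_x:=w_{x,\phi}$. Put $\Delta(w):=\max_{s\leq t}(w(t)-w(s))$. If $\Delta(w)<a$, let $m_a(w):=\zeta(w)$. Otherwise, stop $w$ when it first exceeds its running minimum by $a$, and let $m_a(w)$ be the first minimiser of the stopped path. Let $\nu_a$ be the law of a standard Brownian motion $B$ stopped at $m_a(B)$. Finally let $D_\infty:=\lim_k\sum_{|x|=k}V(x)e^{-V(x)}$, which is positive $P^*$-a.s., and $\mu_L:=\frac{\sigma^2}{2L}\mu$.

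\begin{Pro}\label{Prop}
$P$-almost surely, for all $a>0$ and all bounded continuous $F$,
\begin{equation}\label{env}
\lim_{L\to\infty}\ \sum_{x\in\A_{aL}}\mu_L(x)F(w_x)=aD_\infty\,\nu_a(F).
\end{equation}
\end{Pro}

The point $m_1(B)$ is where Sinai's walk on a half-line localises \cite{Gol}. So, seen from $X_n$, the root is the bottom of a Sinai valley. We will show that during a time $n^a$ the walk falls back to the bottom of the first valley of depth $a\log n$ on its ancestral line, and grows an independent branch from there.

The comparison of the law of $X_n$ with a truncated invariant measure is due to Hu and Shi \cite{HS16}. Counterparts of \eqref{env} in probability are in \cite{AS,Mad,HS16}, and our second moment argument with a barrier is in the spirit of \cite{AS}. Hypothesis \eqref{hyp} is the ellipticity condition of \cite{AD}. It is stronger than the moment conditions of \cite{HS15,HS16}.

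Section 2 deals with the environment and proves Proposition \ref{Prop}. Theorem \ref{Th1} is proved in Section 3 and Theorem \ref{Th2} in Section 4. The appendices contain the facts we need on branching random walks, on sums of i.i.d.\ variables and on hitting times. The letters $c$ and $C$ denote positive constants which may vary and may depend on the fixed parameters.

\section{Mass and shape of $\A_{aL}$}

We use the spine measures $Q_j$, the random walk $S$, the events $\Omega_\gamma=\{\inf V\geq-\gamma\}$ and the first passage lines $\Cc_b$ of Appendix A, and $\tau_h=\inf\{j:\max_{i\leq j}S_i-S_j\geq h\}$. Let $\LL:=\{k^5:k\geq1\}$. In Sections 2 and 3, limits in $L$ are taken along $\LL$ unless we say otherwise.

Let $\partial\A_h$ be the set of vertices outside $\A_h$ whose parent is in $\A_h$. By \eqref{m21} and \eqref{small}, for large $h$,
\begin{equation}\label{first}
E[\mu(\A_h)]=E[\tau_h]\leq Ch^2,\qquad E[\mu(\partial\A_h)]=1 .
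\end{equation}

\subsection{A concentration estimate}

Fix $a>0$. For an integer $L$ put $b:=\sqrt L$ and $u:=b-L^{1/4}$. For $z\in\Cc_b$ let
\[
\D_z:=\Big\{x\geq z:\ \Delta(z,x)<aL,\ \min_{z\leq v\leq x}V(v)\geq V(z)-u\Big\},\qquad\D^a:=\bigcup_{z\in\Cc_b}\D_z .
\]

\begin{Lem}\label{conc}
(i) For each $L$, let $(U_z)_{z\in\Cc_b}$ be independent given $\Gg_b$, with $0\leq U_z\leq\mu(\D_z)$. Almost surely, for all large integers $L$,
\[
\Big|\sum_zU_z-\sum_zE[U_z\,|\,\Gg_b]\Big|\leq L^{-3},\qquad\max_z\mu(\D_z)\leq L^{-3},\qquad\max_z|z|\leq L^{7/4}.
\]
(ii) Almost surely, $\mu_L(\A_{aL}\setminus\D^a)\to0$ along $\LL$.
\end{Lem}

\begin{proof}
(i) Sort the pairs of points of $\D_z$ by their last common ancestor $v$. It belongs to $\D_z$, so $V(v)\geq L^{1/4}$. The subtrees of the children of $v$ are independent, and \eqref{first} applies in each. Hence
\[
E[\mu(\D_z)^2\,|\,\Gg_b]\leq CL^4\,E\Big[\sum_{v\in\D_z}\mu(v)^2\,\Big|\,\Gg_b\Big]\leq CL^6e^{-L^{1/4}}\mu(z).
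\]
As $E[\mu(\Cc_b)]=1$, the first two claims follow from Chebyshev's inequality and the Borel--Cantelli lemma. If the third fails on $\Omega_\gamma$, the potential stays in $[-\gamma,b)$ along some line of length $m=\lfloor L^{7/4}\rfloor$. The expected number of such lines is at most $e^bP(\tau_{b+\gamma}>m)\leq Ce^{b-cL^{3/4}}$, which is summable. Finally let $\gamma\to\infty$.

(ii) We work on $\Omega_\gamma$. By \eqref{ruin}, the vertices whose ancestral line avoids $\Cc_b$ have expected mass at most $Cb$, and $\{z\in\Cc_b:\underline V(z)\geq-\gamma\}$ has expected mass at most $C/b$. Any other $x\in\A_{aL}\setminus\D^a$ descends from such a $z$, and satisfies $V(z)-\min_{z\leq v\leq x}V(v)\in[u,b+\alpha+\gamma]$. So \eqref{ladder} gives
\[
E[\mu_L(\A_{aL}\setminus\D^a);\Omega_\gamma]\leq\frac CL\Big(b+\frac1b\,L^{1/4}L\Big)\leq CL^{-1/4},
\]
which is summable over $\LL$.
\end{proof}

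\subsection{The potential read backwards (proof of (\ref{env}))}

Let $F$ be Lipschitz with values in $[0,1]$, and take $U_z=\sum_{x\in\D_z}\mu(x)F(w_{x,z})$. By \eqref{m21}, Lemma \ref{path} and \eqref{line},
\begin{equation}\label{condmean}
\frac{\sigma^2}{2L}\sum_zE[U_z\,|\,\Gg_b]=u\,\mu(\Cc_b)\big(a\nu_a(F)+o(1)\big)\longrightarrow aD_\infty\nu_a(F)\quad\text{a.s.}
\end{equation}
The distance between $w_{x,z}$ and $w_x$ tends to $0$ uniformly, because $|z|\leq L^{7/4}$ and the potential is $O(b)$ between $\phi$ and $z$. So Lemma \ref{conc}(i) gives \eqref{env} with $\D^a$ in place of $\A_{aL}$. This holds simultaneously for all rational $a$ and all $F$ in a countable convergence determining family.

Now let $a$ be real, and let $a'<a<a''$ be rational. For large $L$ we have $\D^{a'}\subset\A_{aL}$, and $\mu_L(\A_{aL}\setminus\D^{a''})\to0$. Since $a\nu_a(F)$ is continuous in $a$ by \eqref{nu}, we obtain \eqref{env} along $\LL$. The ratio of consecutive elements of $\LL$ tends to $1$. The limit over real $L$ therefore follows from the monotonicity of $\A_h$ and the continuity of rescaling. \qed

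\medskip
We record three complements. First, for large $L$, the points $x\in\D^a$ with $|x\wedge v|\geq L^{7/4}$ all lie in a single $\D_z$. So Lemma \ref{conc} gives
\begin{equation}\label{deloc}
\sup_v\ \mu_L\big(x\in\A_{aL}:\ |x\wedge v|\geq L^{7/4}\big)\longrightarrow0\quad\text{a.s.}
\end{equation}
Second, for $t>1$ we have $P(\Omega_{\log t}^c)\leq1/t$, and $E[\mu_L(\A_{aL});\Omega_{\log t}]\leq C(1+\log t)$ by \eqref{both}. Hence $P(\mu_L(\A_{aL})>t)\leq C(1+\log t)/t$. With Fatou's lemma,
\begin{equation}\label{moment}
\sup_LE[\mu_L(\A_{aL})^{3/4}]<\infty,\qquad E[D_\infty^{3/4}]<\infty .
\end{equation}
Third, what is rare under the spine measure is rare in almost every environment. Given $\ell$, write $x^-$ for the ancestor of $x$ at distance $\ell$.

\begin{Lem}\label{rare}
Let $\ell=\ell(L)$, and let $E_L$ be sets of environments pointed in generation $\ell$, with $Q_\ell(E_L)\to0$. Almost surely, for all $a>0$,
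\[
\mu_L\big(x\in\A_{aL}:\ |x|\geq\ell+L^{7/4},\ (\en_{x^-},x)\in E_L\big)\longrightarrow0 .
\]
\end{Lem}

\begin{proof}
Let $U_z$ be the mass of the $x\in\D_z$ such that $x^-\geq z$ and $(\en_{x^-},x)\in E_L$. For these points $x^-\in\D_z$. The branching property at $x^-$ gives $E[U_z|\Gg_b]\leq Q_\ell(E_L)E[\mu(\D_z)|\Gg_b]$. Apply Lemma \ref{conc}, and \eqref{condmean} with $F=1$.
\end{proof}

\section{From $\A_{aL}$ to the positions of the walk}

Let $T_z:=\inf\{k\geq0:X_k=z\}$. To avoid questions of parity, let $\widetilde X_s$ be the edge crossed between times $s$ and $s+1$, that is, the one of $X_s,X_{s+1}$ with the larger generation.

\subsection{A criterion for local equilibrium}

\begin{Lem}\label{mix}
Let $o$ be a vertex, $s\geq1$, and $\A$ a set of edges of finite mass. Suppose that the walk started from $o$ makes its first $s$ steps along edges of $\A$ with probability at least $1-\eps$. Then, for all $x$ and all $y>o$,
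\[
\pe_x(\widetilde X_s=y)\geq(1-\eps)^2\,\pe_x(T_o\leq s/2)\,\pe_y(T_o\leq s/2)\,\frac{\mu(y)}{\mu(\A)} .
\]
\end{Lem}

\begin{proof}
Each edge has one endpoint of each parity. For $2k\leq s$, reversibility and the Cauchy--Schwarz inequality give
\[
\frac{\pe_o(X_{2k}=o)}{\pi(o)}=\sum_v\frac{\pe_o(X_k=v)^2}{\pi(v)}=\sum_e\frac{\pe_o(\widetilde X_k=e)^2}{\mu(e)}\geq\frac{(1-\eps)^2}{\mu(\A)} .
\]
Let $v\in\{y,\pa y\}$ be such that $s-d(x,v)$ is even. Decomposing at the first and last visits to $o$, and reversing the last part,
\[
\pe_x(X_s=v)\geq\sum_{i,j\leq s/2}\pe_x(T_o=i)\,\frac{\pe_o(X_{s-i-j}=o)}{\pi(o)}\,\pi(v)\,\pe_v(T_o=j).
\]
Here $s-i-j$ is even whenever the two hitting probabilities are non-zero. To conclude, note that $\pe_v(T_o\leq s/2)\geq\pe_y(T_o\leq s/2)$ and $\pe_x(\widetilde X_s=y)=\pe_x(X_s=v)\mu(y)/\pi(v)$.
\end{proof}

Let $\beta_a(x)$ be the ancestor of $x$ which corresponds to the time $m_a(w_x)$. It is $\phi$ when $x\in\A_{aL}$. Let $\|\cdot\|$ be the bounded Lipschitz norm for measures on paths.

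Fix rationals $0<a_-<a_+$ and $0<\eps<a_-/a_+$. We call $x$ \emph{good} at scale $L$ if there are a vertex $o$ (possibly $\pa\phi$), a set $\B$ of strict descendants of $o$, and a set $\A\supset\B$ of finite positive mass, with the following properties. Here $\mathsf m:=\mu(\cdot\,|\,\B)$.
\begin{itemize}
\item[(G1)] $o\leq\beta_a(x)$ and $d(o,\beta_a(x))\leq\sqrt L$ for all $a\in[a_-,a_+]$.
\item[(G2)] $\pe_y(T_o>e^{(a_-+\eps)L})\leq\eps$ for all $y\in\B\cup\{x\}$.
\item[(G3)] With $\pe_o$-probability at least $1-\eps$, the first $e^{(a_+-\eps)L}$ steps use only edges of $\A$.
\item[(G4)] $\mu(\B)\geq(a_-/a_+-\eps)\mu(\A)$.
\item[(G5)] The law of $w_{y,o}$ under $\mathsf m(dy)$ is within $\eps$ of $\nu_{a_-}$ for $\|\cdot\|$.
\item[(G6)] $\mathsf m(y:|y\wedge v|\geq|o|+2L^{7/4})\leq\eps$ for every vertex $v$.
\end{itemize}
If $x$ is good and $2e^{(a_-+\eps)L}\leq s\leq e^{(a_+-\eps)L}$, Lemma \ref{mix} gives
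\begin{equation}\label{dom}
\pe_x(\widetilde X_s\in\cdot)\geq(1-\eps)^4(a_-/a_+-\eps)\,\mathsf m .
\end{equation}

\subsection{Most accessible vertices are good}

Let $\B_L$ be the set of vertices of $\A_{a_-L}$ which are fast in the sense of Lemma \ref{fast}, and put
\begin{align*}
\eta_L:={}&\big|\mu_L(\A_{a_+L})-a_+D_\infty\big|+\Big\|\sum_{y\in\B_L}\mu_L(y)\delta_{w_y}-a_-D_\infty\nu_{a_-}\Big\|\\
&+\sup_v\mu_L\big(y\in\B_L:|y\wedge v|\geq L^{7/4}\big).
\end{align*}
By \eqref{env}, \eqref{deloc} and Lemma \ref{fast}, and then by \eqref{moment},
\begin{equation}\label{eta}
\eta_L\to0\quad P\text{-a.s.},\qquad E[\eta_L^{1/2}]\to0 .
\end{equation}
We begin with the vertices in the valley of the root.

\begin{Lem}\label{root}
$P^*$-a.s., for large $L$, the set $\B_L$ contains $\phi$ and all its vertices are good, with $o=\pa\phi$, $\B=\B_L$ and $\A=\A_{a_+L}$.
\end{Lem}

\begin{proof}
The root has mass $1$, so it is eventually fast. (G1) is clear, (G2) follows from \eqref{hit}, and (G4)--(G6) follow from \eqref{eta} and $D_\infty>0$. By \eqref{first} and the Borel--Cantelli lemma, $\mu(\partial\A_{a_+L})\leq L$ for large $L\in\LL$. By \eqref{elec}, an excursion from $\pa\phi$ then hits $\partial\A_{a_+L}$ with probability at most $Le^{-a_+L}$. This gives (G3).
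\end{proof}

Suppose that $\log t/L\to a'>0$. Apply \eqref{dom} to $x=\phi$, with $a_-<a'<a_+$ close to $a'$ and $\eps$ small. Since $\mu(\B_L\,|\,\A_{a'L})\to a_-/a'$, we get, $P^*$-a.s.\ for all such sequences $t$,
\begin{equation}\label{TV}
d_{\rm TV}\big(\pe(\widetilde X_t\in\cdot),\ \mu(\cdot\,|\,\A_{a'L})\big)\longrightarrow0 .
\end{equation}

We turn to the other valleys. Fix a rational $q>0$ and let $\ell:=\lfloor qL^2/\sigma^2\rfloor$. For $|x|\geq\ell$, let $\beta$ be the minimiser of $V$ between $x^-$ and $x$ which is closest to $x$. We call $x$ \emph{$q$-trapped} if
\[
\Delta(\beta,x)<a_-L\quad\text{and}\quad V(x^-)-V(\beta)>a_+L .
\]
In this case $\beta_a(x)=\beta$ for all $a\in[a_-,a_+]$.

\begin{Lem}\label{valley}
There are sets $E_L$ with $Q_\ell(E_L)\to0$ such that, in any recurrent environment, every $q$-trapped vertex $x$ with $(\en_{x^-},x)\notin E_L$ is good.
\end{Lem}

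\begin{proof}
We first define $E_L$, working under $Q_\ell$ with $x=\xi_\ell$ and $x^-=\xi_0$. Let $k:=\lfloor\sqrt L\rfloor$. Let $\Ss=\Ss(x)$ be as in Appendix A, and let $\Ss'$ be the set of $z\in\Ss$ with $d(\pa z,\beta)\leq k$. Put $\omega_z:=e^{V(\beta)-V(z)}$ and
\[
\Sigma:=\sum_{z\in\Ss'}\omega_zD_\infty(\en_z),\qquad
\Xi:=\sum_{z\in\Ss}\omega_z\eta_L(\en_z)+\sum_{z\in\Ss\setminus\Ss'}\omega_zD_\infty(\en_z)+\frac1L\sum_{i\leq\ell}\omega_{\xi_i}.
\]
Given the weights, the $\en_z$ have law $P$. By subadditivity of the square root, Lemma \ref{min}, \eqref{moment} and \eqref{eta},
\[
Q_\ell[\Xi^{1/2}]\leq C\big(\delta_0E[\eta_L^{1/2}]+\delta_kE[D_\infty^{1/2}]+\delta_0L^{-1/2}\big)\longrightarrow0 .
\]
Mark the step $i$ if $\xi_i$ has a brother $z$ with $D_\infty(\en_z)\geq c$. For small $c$ this has positive probability. If one of the $j\leq k$ steps following $\beta$ is marked, then $\Sigma\geq ce^{-\alpha j}$. The second part of Lemma \ref{min} now shows that $\Xi/\Sigma\to0$ in probability.

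Write $\Phi(\en):=\mu(\partial\A_{a_+L})$. By \eqref{first} and Lemma \ref{min}, $\sum_{z\in\Ss}\omega_z\Phi(\en_z)$ has bounded mean. Hence there is a deterministic sequence $\eps_L\to0$ such that, with $Q_\ell$-probability tending to $1$,
\begin{equation}\label{typ}
\Xi<\eps_L\Sigma,\qquad\sum_{z\in\Ss}\omega_z\Phi(\en_z)\leq L,\qquad x\text{ is fast in }\en_{x^-}.
\end{equation}
Let $E_L$ be the complement of this event for large $L$, and the whole space for the remaining $L$.

Now let $x$ be $q$-trapped and satisfy \eqref{typ}. We have $d(x^-,\beta)>a_+L/\alpha>k$. Let $o$ be the ancestor of $\beta$ at distance $k$, so that (G1) holds, and set
\[
\B:=\bigcup_{z\in\Ss'}\B_L(\en_z),\qquad\A:=\{\xi_1,\dots,\xi_{\ell-1}\}\cup\bigcup_{z\in\Ss}\A_{a_+L}(\en_z).
\]
The first condition in \eqref{typ} gives
\[
e^{V(\beta)}\mu_L(\B)=(a_-+O(\eps_L))\Sigma,\qquad e^{V(\beta)}\mu_L(\A)=(a_++O(\eps_L))\Sigma,
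\]
hence (G4). For $y\in\B$ let $z(y)$ be the point of $\Ss'$ with $z(y)\leq y$. The same condition shows that the $\mathsf m$-law of $w_{y,z(y)}$ is within $O(\eps_L)$ of $\nu_{a_-}$, and that $\mathsf m(|y\wedge v|\geq|z(y)|+L^{7/4})=O(\eps_L)$ for all $v$. As $d(o,z(y))\leq2k+1$, (G5) and (G6) follow.

We have $\Delta(o,x)\leq a_-L+\alpha k$. By \eqref{hit}, the walk from $x$ hits $o$ within time $\frac12e^{(a_-+\eps)L}$, with probability $1-o(1)$. The same is then true from every vertex between $o$ and $x$. From $y\in\B$, the walk reaches the parent of $z(y)$, which is such a vertex, within the same time, because $y$ is fast in $\en_{z(y)}$. This proves (G2).

To use an edge outside $\A$, the walk from $o$ must hit the parent of $x^-$ or one of the sets $\partial\A_{a_+L}(\en_z)$. By \eqref{elec}, one excursion from $o$ does so with probability at most
\[
e^{V(o)}\Big(e^{-V(x^-)}+e^{-a_+L}\sum_{z\in\Ss}e^{-V(z)}\Phi(\en_z)\Big)\leq e^{\alpha k}e^{-a_+L}(1+L).
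\]
This proves (G3).
\end{proof}

From now on we fix a recurrent environment with $D_\infty>0$ in which \eqref{env} and the conclusions of Lemmas \ref{root} and \ref{fast} hold, as well as Lemma \ref{rare} for the sets $E_L$ above, for all rational $a_-,a_+,\eps,q$. Such environments have $P^*$-probability one.

\begin{Lem}\label{most}
Let $a,a',\delta>0$. If $a_-<a<a_+$ are close enough to $a$, then for every $\eps$,
\[
\limsup_L\ \mu(x\text{ is not good}\,|\,\A_{a'L})\leq\delta .
\]
\end{Lem}

\begin{proof}
Let $O_0:=\{w:\Delta(w)<a_-\}$. For rational $q>0$, let $O_q$ be the set of paths with $\zeta(w)>q$ which have a unique minimiser $m$ on $[0,q]$, and satisfy $\Delta(w|_{[0,m]})<a_-$ and $w(q)-w(m)>a_+$. These sets increase as $a_\pm\to a$.

For $\nu_{a'}$-almost every $w$, no excursion above the running minimum has height exactly $a$. So either $\Delta(w)<a$, or there is a first excursion higher than $a$, and we can choose $q$ inside it at a height above $a$. In both cases $w$ eventually belongs to one of our sets. Thus, for $a_\pm$ close to $a$, finitely many of them cover a set of $\nu_{a'}$-measure at least $1-\delta$.

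Let $x=x(L)$ be such that $w_x\to w$. If $w\in O_0$, then eventually $x\in\A_{a_-L}$. If $w\in O_q$, then eventually $x$ is $q$-trapped and $|x|\geq\ell+L^{7/4}$. By \eqref{env} and Skorokhod's representation, the vertices of none of these finitely many types have relative mass at most $\delta+o(1)$ in $\A_{a'L}$. In each type, the vertices which are not good have relative mass $o(1)$. This follows from Lemmas \ref{root} and \ref{fast} for $O_0$, and from Lemmas \ref{valley} and \ref{rare} for $O_q$.
\end{proof}

This proof also shows that $m_a$ is continuous at $\nu_{a'}$-almost every path.

\subsection{Erasing and regrowing a branch (proof of (\ref{main}))}

Let $L=L(n)$ be the largest element of $\LL$ below $\log n$, so that $L\sim\log n$. All convergences are under $\pe$, and $\mathcal F_t:=\sigma(X_0,\dots,X_t)$.

\begin{Pro}\label{step}
Suppose that $\log s/L\to a>0$, and that either $t=0$ or $\log t/L\to a'>0$. Put $\beta:=\beta_a(X_t)$ and $Y:=X_{t+s}$. Then:
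\begin{itemize}
\item[(a)] $d(\beta,Y\wedge\beta)\leq\sqrt L$ with probability tending to $1$;
\item[(b)] the conditional law of $w_{Y,Y\wedge\beta}$ given $\mathcal F_t$ converges in probability to $\nu_a$;
\item[(c)] for any $\mathcal F_t$-measurable vertex $Z$, $(|Y\wedge Z|-|\beta\wedge Z|)/L^2\to0$ in probability.
\end{itemize}
\end{Pro}

\begin{proof}
Let $\delta>0$. Choose $a_\pm$ as in Lemma \ref{most} and $\eps\leq\delta$, in such a way that $a_-+\eps<a<a_+-\eps$ and the factor in \eqref{dom} is at least $1-\delta$. By ellipticity, $\pe(X_t=x)\leq C\pe(\widetilde X_t=x)$ for $x\in\T$, and $\pe(X_t=\pa\phi)\leq\pe(\widetilde X_t=\phi)$. So \eqref{TV} and Lemma \ref{most} show that $X_t$ is good with probability at least $1-C\delta-o(1)$. For $t=0$ we use Lemma \ref{root} instead.

Condition on $\mathcal F_t$, with $X_t$ good. By \eqref{dom}, $\widetilde X_{t+s}$ can be coupled with a vertex $y$ of law $\mathsf m$ so that they agree with probability at least $1-\delta$. When they agree, $Y\in\{y,\pa y\}$, and therefore $o\leq Y\wedge\beta\leq\beta$. By (G1) the bound in (a) holds. Also $w_{Y,Y\wedge\beta}$ is obtained from $w_{y,o}$ by removing at most $1+\sqrt L$ steps at its ends, which changes the path by $o(1)$. We then use (G5) and $d_{\rm TV}(\nu_{a_-},\nu_a)=1-a_-/a\leq\delta$. Letting $\delta\to0$ proves (a) and (b).

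In the same way, (G6) shows that $|Y\wedge Z|\leq|\beta|+2L^{7/4}$ with probability tending to $1$. Among the three numbers $|Y\wedge Z|$, $|\beta\wedge Z|$ and $|Y\wedge\beta|$, the two smallest are equal. Together with (a) this gives (c).
\end{proof}

We can now prove Theorem \ref{Th1}. Assume first that all $a_i$ are positive. Write $\oplus$ for the concatenation of paths, and $\theta_aw:=w(m_a(w)+\cdot)-w(m_a(w))$, so that $w_{\beta_a(x)}=\theta_aw_x$. Let $B^1,\dots,B^p$ be independent Brownian motions, and let $\Gamma_i$ be $B^i$ stopped at $m_{a_i}(B^i)$. Starting from the trivial path $W_0$, define
\begin{equation}\label{snake}
W_i:=\Gamma_i\oplus\theta_{a_i}W_{i-1}.
\end{equation}

\emph{Solution of \eqref{snake}.} Let $h_1<h_2<\dots$ be the distinct values of the $a_i$, with $h_0:=0$ and $m_0:=0$. Let $\Pi_l^k$ be the piece of $B^k$ between $m_{h_{l-1}}(B^k)$ and $m_{h_l}(B^k)$, and let $\Pi^0_l$ be trivial. All these pieces are independent (Appendix B). A non-trivial piece of level $l$ satisfies $\Delta<h_l$ and reaches its minimum only at its end. If $l\geq2$, it begins with an excursion of height at least $h_{l-1}$. Consequently, when pieces of levels $1,2,\dots$ are concatenated in this order, $\theta_{h_l}$ removes exactly the first $l$. By induction,
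\begin{equation}\label{pieces}
W_i=\Pi_1^{k(i,1)}\oplus\Pi_2^{k(i,2)}\oplus\cdots,\qquad k(i,l):=\max\{1\leq k\leq i:\ a_k\geq h_l\},
\end{equation}
with $\max\emptyset=0$. In particular $W_i$ has law $\nu_{\max(a_1,\dots,a_i)}$, and each $\theta_a$ is almost surely continuous at $W_i$.

\emph{Convergence.} Apply Proposition \ref{step} with $t=t_{i-1}$ and $s=t_i-t_{i-1}$, for $i=1,\dots,p$. By (b), the paths $w_{Y,Y\wedge\beta}$ converge jointly to $(\Gamma_i)$. Moreover $w_Y=w_{Y,Y\wedge\beta}\oplus w_{Y\wedge\beta}$, and by (a) the last path is within $o(1)$ of $\theta_{a_i}w_{X_{t_{i-1}}}$. By induction and the continuous mapping theorem,
\[
(w_{X_{t_i}})_{i\leq p}\xrightarrow{\ \mathrm{law}\ }(W_i)_{i\leq p}.
\]
Next, $|\beta\wedge Z|=\min(|\beta|,|X_t\wedge Z|)$. So (c) and induction on $j$ give, jointly with the above, for $i<j$,
\[
\frac{\sigma^2}{L^2}|X_{t_i}\wedge X_{t_j}|\xrightarrow{\ \mathrm{law}\ }\min_{i<k\leq j}\zeta(\theta_{a_k}W_{k-1})=\sum_{l:\ k(i,l)=k(j,l)}\zeta\big(\Pi_l^{k(i,l)}\big).
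\]
The equality comes from \eqref{pieces}, because $k(i,l)=k(j,l)$ exactly when $h_l>\max(a_{i+1},\dots,a_j)$. The rescaled distance between $X_{t_i}$ and $X_{t_j}$ therefore converges to
\[
\sum_{l:\ k(i,l)\neq k(j,l)}\Big(\zeta\big(\Pi_l^{k(i,l)}\big)+\zeta\big(\Pi_l^{k(j,l)}\big)\Big).
\]
The level sets on which $k(\cdot,l)$ is non-zero are the blocks $I$ with $a_I^-<h_l\leq a_I^+$, and there $k(\cdot,l)=\min I$. This is \eqref{main} with
\[
\Lambda_I:=m_{a_I^+}(B^{\min I})-m_{a_I^-}(B^{\min I}).
\]
Different blocks use different pieces, so these variables are independent. Their transforms follow from \eqref{NP}.

\emph{Zero exponents.} Suppose that $a_i=0$. No block separates $i-1$ from $i$, so it suffices to prove that $d(X_{t_{i-1}},X_{t_i})/L^2\to0$ in probability and then to delete $t_i$. If $\log(1+t_i)=o(L)$, this follows from the tightness of $|X_t|/\log^2(2+t)$, given by the case $p=1$. Otherwise compare both times with $t':=t_i+\lfloor n^\delta\rfloor$. By the case already treated, each of the two rescaled distances to $X_{t'}$ converges to a variable of mean at most $C\delta^2$. Let $\delta\to0$. \qed

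\section{Favourite sites along the tree}

Let $T^m$ be the time of the $m$-th visit to $\pa\phi$. It ends the $m$-th excursion, and these excursions are i.i.d.\ under $\pe$. Let $\lo_m(x)$ be the number of visits to $x$ during $[0,T^m]$. By \eqref{trunc}, $\p(T^m\geq e^h)\leq Cmh^2e^{-h}$. The Borel--Cantelli lemma along $m=2^k$ and the bound $T^m\geq m$ give
\begin{equation}\label{clock}
\log T^m\sim\log m\quad\text{a.s.}
\end{equation}
Put $R_x:=\sum_{\phi\leq v\leq x}e^{V(v)}$ and $H(x):=\mu(x)R_x$. As in \cite{HS16}, let $\Hh_r$ be the set of vertices which are the first on their ancestral line to satisfy $H>r$. On $\Hh_r$ we have $r<H\leq Cr$. Along the spine, $H$ and $\Hh_r$ become the process $H_j$ and the time $\rho_r$ of Lemma \ref{occ}. We fix $\gamma$ and work on $\Omega_\gamma$. This is enough, since $P(\Omega_\gamma)\to1$.

\subsection{Forbidden generations (upper bound in (\ref{LIL}) and proof of (\ref{gap}))}

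Let $m=m_k:=\lfloor e^k\rfloor$ and $r:=m(\log k)^2$. Suppose that $T^{m_{k-1}}\leq n<T^{m_k}$, with $k$ large. Then $\log n\sim k$. Comparing with the root, every $x\in\mathbb F_n$ satisfies $\lo_m(x)\geq m/3$.

By \eqref{elec} and \eqref{m21}, the probability that $\Omega_\gamma$ holds and the first $m$ excursions hit $\Hh_r$ is at most $\frac mrP(\underline S_{\rho_r}\geq-\gamma)$. On the last event, either $\rho_r>k^2$, or $S$ reaches $k/2$ before going below $-\gamma$. By \eqref{ruin} the bound is $O(k^{-1}(\log k)^{-2})$, which is summable. So for large $k$ these excursions avoid $\Hh_r$.

Let $C_1$ be the constant of Lemma \ref{tail}. Only finitely many vertices have $\mu(x)>1/(3C_1)$. By the ratio ergodic theorem, $\lo(x,n)/\lo(y,n)\to\pi(x)/\pi(y)$, so those outside $\mathcal U$ are eventually not favourites. To the other vertices we apply Lemma \ref{tail}. Let $J$ be a set of generations. The probability that $\Omega_\gamma$ holds and that one of these vertices, with $|x|\in J$ and with an ancestral line avoiding $\Hh_r$, satisfies $\lo_m(x)\geq m/3$ is at most
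\[
\Sigma(J):=C\,E\Big[\sum_{j\in J,\ j<\rho_r}\min(1,H_j/m)\,\un_{\{\underline S_j\geq-\gamma\}}\Big].
\]

Take $\ell:=\lceil\vartheta\kappa_0k^2\log\log k\rceil$ with $\vartheta>1$. The event $\rho_r>\ell$ implies $\tau_{1+\log r}>\ell$. Lemma \ref{occ} and \eqref{both} give
\[
\Sigma([\ell,\infty))\leq C(\log\log k)^2\,P(\underline S_\ell\geq-\gamma,\ \tau_{1+\log r}>\ell)\leq k^{-1}(\log k)^{-\vartheta+o(1)}.
\]
This is summable, which proves the upper bound in \eqref{LIL}.

Now take $\ell':=c'k^2/\log\log k$, and let $\varsigma$ be the first time at which $S\geq k/2$. The terms with $j<\varsigma$ contribute at most $Ck^4e^{-k/2}$ to $\Sigma([0,\ell'])$. For the others we use \eqref{ruin} until $S$ reaches $k/4$, Azuma's maximal inequality from there until $\varsigma$, and Lemma \ref{occ} after $\varsigma$. This gives
\[
\Sigma([0,\ell'])\leq Ck^4e^{-k/2}+Ck^{-1}e^{-ck^2/\ell'}(\log\log k)^2,
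\]
where $c$ depends only on $\alpha$. For small $c'$ this is summable, and \eqref{gap} follows. \qed

\subsection{Visits to remote traps (lower bound in (\ref{LIL}))}

Fix $\vartheta\in(0,1)$, $\eps\in(0,1/2)$, and $\delta>0$ with $\vartheta+5\delta<1$. For large $k$ put
\[
r:=e^k,\qquad h:=(1-\eps)k,\qquad\ell:=\lfloor\vartheta\kappa_0h^2\log\log k\rfloor,\qquad\lambda_k:=k^{-1}(\log k)^{-\vartheta}.
\]
The traps are the points of
\[
\Tt:=\{x\in\Hh_r:\ |x|>\ell,\ \underline V(x)\geq-\gamma,\ \Delta(\phi,x_\ell)<h\}.
\]
Note that $\Delta(\phi,x_\ell)<h$ implies $H(x_i)\leq(\ell+1)e^h<r$ for $i\leq\ell$. Let $\Omega_\gamma^*$ be the intersection of $\Omega_\gamma$ with non-extinction, and take $\gamma$ so large that it has positive probability.

\medskip\noindent\emph{Step 1: the mass of the traps.} We show that a.s.\ on $\Omega_\gamma^*$, for large $k$,
\begin{equation}\label{massT}
\mu(\Tt)\geq\lambda_k(\log k)^{-\delta}.
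\end{equation}
Apply Lemma \ref{conc}(i) with $L=k$, $a=2$ and $U_z=\mu(\Tt\cap\D_z)$. For $z\in\Cc_b$ we have $|z|<\ell$ and $\Delta(\phi,z)\leq b+\gamma$, and $V(z)$ is the maximum on the ancestral line of $z$. By \eqref{m21}, $E[U_z|\Gg_b]/\mu(z)$ is the probability that a spine started at $z$ meets $\Hh_r$ at a point of $\Tt\cap\D_z$.

Ask this spine to do three things in turn:
\begin{itemize}
\item rise by $k/4$ before falling more than $u$ below its starting point;
\item eight times in a row, rise by $k/4$ before falling $k/8$ below the start of that rise;
\item stay less than $h$ below its running maximum during $\ell$ further steps.
\end{itemize}
By \eqref{ruin} and \eqref{small}, this has probability at least $c\frac uk(\log k)^{-\vartheta-o(1)}$. On this event the first $\ell$ generations contain no barrier of height $h$, so $\Hh_r$ is met after generation $\ell$. Until it is met, the spine is at most $k+\alpha$ below its running maximum. After the second stage it therefore stays above $V(z)$. Hence the meeting point belongs to $\Tt\cap\D_z$. As $u\mu(\Cc_b)\to D_\infty>0$, \eqref{massT} follows.

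\medskip\noindent\emph{Step 2: two energies.} Let
\[
I_k:=\sum_{x,y\in\Tt}\mu(x)\mu(y)R_{x\wedge y},\qquad J_k:=\sum_{x\in\Tt}\ \sum_{y\in\T,\,|y|\leq\ell}\mu(x)\pi(y)R_{x\wedge y}.
\]
Apply \eqref{m21} to $x$, and sort the points $y$ by $x\wedge y=\xi_i$. In the subtree of a brother $v$ of $\xi_{i+1}$, the line $\Hh_r$ and each generation have conditional mean mass at most $\mu(v)$. Moreover $\mu(v)R_{\xi_i}\leq CH_i$. By Lemma \ref{occ} and \eqref{both},
\begin{align*}
E[I_k]&\leq C\,E\Big[\sum_{i\leq\rho_r}H_i;\ \underline S_\ell\geq-\gamma,\ \tau_h>\ell\Big]\leq C(\ell^2e^h+r)\,\lambda_k(\log k)^{o(1)},\\
E[J_k]&\leq C\ell^3e^h .
\end{align*}
Let $G_k$ be the event that \eqref{massT} holds, $I_k\leq r\lambda_k(\log k)^\delta$ and $J_k\leq re^{-\eps k/2}$. By Markov's inequality, $P(G_k\,|\,\Omega_\gamma^*)\to1$.

\medskip\noindent\emph{Step 3: one excursion.} Let $Z$ be the number of traps hit by an excursion, and let $M$ be its total number of visits to the generations $0,\dots,\ell$. By \eqref{elec} and \eqref{green}, it hits $x$ with probability $1/R_x=\mu(x)/H(x)$. It hits both $x$ and $y$ with probability at most $2R_{x\wedge y}/(R_xR_y)$. So, on $G_k$,
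\[
\pe(Z>0)\geq\frac{\Ee[Z]^2}{\Ee[Z^2]}\geq c\,\frac{\mu(\Tt)^2}{I_k}\geq cr^{-1}\lambda_k(\log k)^{-3\delta}.
\]
The number of visits to the first trap hit is geometric with mean at least $r$. It is therefore at least $r$ with probability at least $1/4$.

Count separately the visits to $y$ made before and after the first visit to $x$. By \eqref{green}, their expectation on the event that $x$ is hit is at most $2\pi(y)R_{x\wedge y}/R_x$. Hence
\[
\pe(Z>0,\ M\geq r/2)\leq\frac2r\,\Ee[ZM]\leq\frac{4J_k}{r^2}.
\]
Call an excursion \emph{$k$-successful} if it visits some site at least $r$ times and $M<r/2$. Its quenched probability $s_k$ satisfies, on $G_k$ and for large $k$,
\begin{equation}\label{succ}
s_k\geq r^{-1}\lambda_k(\log k)^{-4\delta}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Let $n_k:=\lfloor r(\log k)^{-\delta}\rfloor$ and $G_k':=\{\max_x\lo_{n_k}(x)<r/2\}$. On $\Omega_\gamma$, for large $k$, Lemma \ref{tail} applies to every $x$ with $m=n_k$ and $t=r/2$. Distinguishing whether $\Hh_r$ is hit or not, and using Lemma \ref{occ},
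\[
\p(\Omega_\gamma\setminus G_k')\leq\frac{n_k}r+C\,\frac{n_k}r\,E\Big[\sum_{j<\rho_r}\frac{H_j}r\Big]\leq C\,\frac{n_k}r\longrightarrow0 .
\]
The weights $\lambda_k(\log k)^{-5\delta}$ have an infinite sum. Given $\Omega_\gamma^*$, the weighted proportion of indices $k\leq K$ for which $G_k\cap G'_k$ fails tends to $0$ in mean, hence a.s.\ along a subsequence. Since $n_k-n_{k-1}\geq n_k/2$ for large $k$, \eqref{succ} gives
\[
\sum_k(n_k-n_{k-1})\,s_k\un_{G_k'}=\infty\quad\text{a.s.\ on }\Omega_\gamma^* .
\]
For $n_{k-1}<j\leq n_k$, consider the event that the $j$-th excursion is $k$-successful and $\max_x\lo_{j-1}(x)<r/2$. Its quenched probability given the first $j-1$ excursions is at least $s_k\un_{G_k'}$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many of these events occur.

When one occurs, consider the time $n=T^j$. Every site of generation at most $\ell$ has fewer than $r$ visits, and some other site has at least $r$. So $\min_{x\in\mathbb F_n}|x|>\ell$. By \eqref{clock}, $\ell\sim\vartheta(1-\eps)^2\kappa_0(\log n)^2\log_3n$. Letting $\vartheta\to1$ and $\eps\to0$ completes the proof of Theorem \ref{Th2}. \qed

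\appendix

\section{Facts on the branching potential}

The following standard facts can be found in \cite[Chapters 4 and 5]{Shi}. The formula
\begin{equation}\label{m21}
Q_j[G(\en,\xi_j)]:=E\Big[\sum_{|x|=j}\mu(x)G(\en,x)\Big]
\end{equation}
defines a probability on environments with a distinguished line $\xi_0,\dots,\xi_j$, the spine. Under $Q_j$, the families of $\xi_0,\dots,\xi_{j-1}$, each with its distinguished child, are i.i.d. The sequence $S_i:=V(\xi_i)$ is a centred random walk with variance $\sigma^2$ and steps bounded by $\alpha$. We also write $P$ and $E$ for the law of this walk.

Let $\Ss(x)$ consist of $x$ and the brothers of $x_1,\dots,x_{|x|}$. Given the families along the spine, the $\en_z$, $z\in\Ss(\xi_j)$, are independent with law $P$. Summing \eqref{m21} over $j$ gives the corresponding formula for stopping lines.

Put $\underline V(x):=\min_{v\leq x}V(v)$ and $\Omega_\gamma:=\{\inf V\geq-\gamma\}$. Then $P(\Omega_\gamma)\geq1-e^{-\gamma}$, and $\min_{|x|=k}V(x)\to\infty$ a.s. Let $\Cc_b$ be the set of vertices which are the first on their ancestral line to satisfy $V\geq b$. Let $\Gg_b$ be generated by the environment stopped at $\Cc_b$. Given $\Gg_b$, the $\en_z$, $z\in\Cc_b$, are independent with law $P$. Along any increasing sequence $b\to\infty$,
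\begin{equation}\label{line}
b\,\mu(\Cc_b)\longrightarrow D_\infty\quad\text{a.s.}
\end{equation}
Here is a short argument. There is a renewal function $f$, normalised so that $f(v)\sim v$, such that
\[
\sum_{|x|=k}f(\gamma+V(x))\mu(x)\un_{\{\underline V(x)\geq-\gamma\}}
\]
is a uniformly integrable martingale for every $\gamma\geq0$ \cite{BK,Shi}. Its limit equals $D_\infty$ on $\Omega_\gamma$. All but finitely many vertices descend from the finite set $\Cc_b$. So the conditional expectation of the limit given $\Gg_b$ is the same sum taken over $\Cc_b$. Since $b\leq V\leq b+\alpha$ on $\Cc_b$, martingale convergence gives \eqref{line}.

\section{Sums of i.i.d.\ variables and Brownian valleys}

Write $\underline S_j:=\min_{i\leq j}S_i$. Let $\varsigma$ be the exit time of $S$ from $[-u,h)$, where $u\geq0$ and $h\geq1$. The following bounds are classical (see \cite{Shi}), and they also hold for $-S$:
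\begin{equation}\label{ruin}
P(\underline S_j\geq-u)\leq\frac{C(1+u)}{\sqrt{1+j}},\qquad\frac{cu}{h+u}\leq P(S_\varsigma\geq h)\leq\frac{C(1+u)}{h},\qquad E[\varsigma]\leq C(1+u)h .
\end{equation}

\begin{Lem}
Let $\eps\in(0,1)$. For $h$ large and all $j,u,v,m\geq0$,
\begin{gather}
c\,e^{-(1+\eps)j/(\kappa_0h^2)}\leq P(\tau_h>j)\leq C\,e^{-(1-\eps)j/(\kappa_0h^2)},\label{small}\\
P(\underline S_j\geq-u,\ \tau_h>j)\leq\frac{C(1+u)}{\sqrt{1+j}}\,e^{-(1-\eps)j/(\kappa_0h^2)},\label{both}\\
\sum_{j}P(-\underline S_j\in[u,u+v],\ \tau_h>j)\leq C(1+v)h,\label{ladder}\\
\sum_{j\leq m}P(-\underline S_j\in[u,u+v])\leq C(1+v)\sqrt{1+m}.\label{ladder2}
\end{gather}
\end{Lem}

\begin{proof}
Call drawdown the distance to the running maximum, and cut time into intervals of length $\lceil Kh^2/\sigma^2\rceil$. If $\tau_h>j$, the drawdown computed within each complete interval stays below $h$. By the theorems of Donsker and L\'evy, the probability of this for one interval tends to $P(\sup_{[0,K]}|B|<1)$. As $K\to\infty$, this is $e^{-(1+o(1))\pi^2K/8}$.

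Conversely, ask that within each interval the drawdown stays below $(1-\delta)h$ and ends below $\delta h$, and that the total increment is positive. Then the overall drawdown is below $\delta h$ at the end of each interval, and below $h$ at all times. The limiting probability for one interval is $e^{-(1+o(1))\pi^2K/(8(1-\delta)^2)}$. This proves \eqref{small}.

Inequality \eqref{both} follows from \eqref{ruin}, \eqref{small} and the Markov property at time $\lfloor\eps j/2\rfloor$. For the last two bounds, decompose at the first time the minimum is attained. The expected number of strict descending ladder heights in an interval of length $v$ is at most $C(1+v)$. Then sum \eqref{both}, or the first bound of \eqref{ruin}, with $u=0$.
\end{proof}

The excursions of $B$ above its running minimum form a Poisson point process indexed by the depth of the minimum. Those of height at least $a$ have rate $1/a$, and $m_a(B)$ is the starting time of the first of them. Hence the path before $m_a(B)$ is independent of the shifted path after it. In particular, the pieces of $B$ between the times $m_{h_1}\leq m_{h_2}\leq\cdots$ are independent. Also $-B(m_a)$ is exponential with mean $a$. Writing $B^{(y)}$ for $B$ stopped when it hits $-y$, we get
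\begin{equation}\label{nu}
a\,\nu_a(F)=\int_0^\infty E\big[F(B^{(y)});\ \Delta(B^{(y)})<a\big]\,dy .
\end{equation}
Thus $d_{\rm TV}(\nu_a,\nu_{a'})=1-a/a'$ for $a<a'$. Finally, by Neveu and Pitman \cite{NP},
\begin{equation}\label{NP}
E\big[e^{-\lambda^2m_a(B)/2}\big]=g(\lambda a).
\end{equation}

\begin{Lem}\label{path}
If $u\to\infty$ and $u=o(L)$, then for all $a>0$ and all bounded continuous $F$,
\[
\frac{\sigma^2}{2uL}\sum_jQ_j\big[F(w_{\xi_j});\ \underline S_j\geq-u,\ \tau_{aL}>j\big]\longrightarrow a\,\nu_a(F).
\]
\end{Lem}

\begin{proof}
Let $\hat S:=-S$ and $\varrho_j:=\hat S_j-\min_{i\leq j}\hat S_i$. Let $\hat w_j$ be the rescaled path of $\hat S$ up to time $j$. By time reversal, the $j$-th term of the sum equals $E[F(\hat w_j);\Delta(\hat w_j)<a,\varrho_j\leq u]$, and $\varrho_j$ has the law of $-\underline S_j$. Put $\mathcal N_j:=\frac{\sigma^2}{2u}\#\{i<j:\varrho_i\leq u\}$. We claim that for every $K$,
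\begin{equation}\label{tanaka}
E\Big[\max_{j\leq KL^2}\big|\mathcal N_j+\min_{i\leq j}\hat S_i\big|\Big]=o(L).
\end{equation}
Let $f$ vanish on $(-\infty,0]$, with $f'(x)=\min(x/u,1)$ for $x\geq0$. Then $f(\varrho_{i+1})=f(\varrho_i+\hat S_{i+1}-\hat S_i)$. Write the Doob decomposition $f(\varrho_j)=M_j+\mathcal N_j'$. The increments of $\mathcal N'$ lie in $[0,\sigma^2/(2u)]$. They equal those of $\mathcal N$ unless $\varrho_i\in[0,\alpha]\cup[u-\alpha,u+\alpha]$. So $E[\max|\mathcal N-\mathcal N'|]\leq CL/u$ by \eqref{ladder2}.

The martingale $M-\hat S$ has bounded increments, which vanish when $\varrho_i\geq u+\alpha$. By \eqref{ladder2} and Doob's inequality, $E[\max|M-\hat S|^2]\leq CuL$. Finally $|f(\varrho_j)-\varrho_j|\leq u$. This proves \eqref{tanaka}.

By \eqref{tanaka} and Donsker's theorem, the normalised sum restricted to $j\leq KL^2$ converges to
\[
E\int_0^{\sigma^2K}F(B|_{[0,t]})\,\un_{\{\Delta(B|_{[0,t]})<a\}}\ d\big(-\min_{[0,t]}B\big).
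\]
By \eqref{both}, the other terms contribute at most $Ce^{-cK}$. Let $K\to\infty$ and use \eqref{nu}.
\end{proof}

\begin{Lem}\label{min}
Let $\iota$ be the last minimiser of $S$ on $\{0,\dots,\ell\}$. There are finite numbers $\delta_k\to0$ such that, for all $\ell$ and $k\geq0$,
\[
E\Big[\sum_{i\leq\ell,\ |i-\iota|\geq k}e^{-(S_i-S_\iota)/2}\Big]\leq\delta_k .
\]
Suppose moreover that each step is marked with probability $p_0>0$, the pairs (step, mark) being i.i.d. For $j\leq\ell/2$, the probability that no step $i\leq\ell$ with $\iota<i\leq\iota+j$ is marked is at most $C(1+j)\big((1-p_0)^j+\ell^{-1/2}\big)$.
\end{Lem}

\begin{proof}
Apply \eqref{ruin} to the reversed walk before time $m$ and to the walk after time $m+j$:
\[
E\big[e^{-(S_{m+j}-S_m)/2};\ \iota=m\big]\leq\frac{C\,E[(1+S_j)e^{-S_j/2};\ \underline S_j\geq0]}{\sqrt{(m+1)(\ell-m-j+1)}} .
\]
The sum over $m$ of the inverse square root is bounded. The numerator is summable in $j$. Indeed, by duality, $\sum_jP(S_j\in\cdot\,,\underline S_j\geq0)$ is the renewal measure of the weak ascending ladder heights. The indices to the left of $\iota$ are treated by time reversal.

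For the second claim, the same decomposition applies when $\iota\leq\ell-j$, with the numerator replaced by $C(1+\alpha j)(1-p_0)^j$. Also $P(\iota>\ell-j)\leq Cj\ell^{-1/2}$ by \eqref{ruin}.
\end{proof}

\begin{Lem}\label{occ}
Let $H_j:=\sum_{i\leq j}e^{S_i-S_j}$ and $\rho_r:=\inf\{j:H_j>r\}$. For $r\geq m\geq1$ and any finite stopping time $\varsigma$,
\[
E\Big[\sum_{\varsigma\leq j<\rho_r}\min(1,H_j/m)\ \Big|\ S_0,\dots,S_\varsigma\Big]\leq C\big(1+\log(r/m)\big)^2 .
\]
\end{Lem}

\begin{proof}
We have $H_{j+i}\geq H_je^{S_j-S_{j+i}}$. Suppose that $H_j\geq re^{-v}$ with $v\geq1$. By the central limit theorem, $\rho_r\leq j+Cv^2$ with conditional probability at least $c$. So the conditional mean number of $j\in[\varsigma,\rho_r)$ with $H_j\geq re^{-v}$ is at most $Cv^2$. Take $v=\log(r/m)+i$, and sum over $i\geq1$ with weights $e^{1-i}$.
\end{proof}

\section{Hitting times and local times}

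Let $R(x,y)$ be the sum of the resistances $e^{V}$ over the edges between $x$ and $y$, so that $R_x=R(\pa\phi,x)$. The network is a recurrent tree. Therefore (see \cite[Chapter 2]{LP})
\begin{equation}\label{elec}
\pe_x(\text{the walk hits $y$ before returning to }x)=\frac1{\pi(x)R(x,y)} .
\end{equation}
Moreover, if $z\leq x$ and $z<y$,
\begin{equation}\label{green}
\pe_x(T_y<T_z)=\frac{R(z,x\wedge y)}{R(z,y)},\qquad\Ee_x\Big[\sum_{k<T_z}\un_{\{X_k=y\}}\Big]=\pi(y)R(z,x\wedge y).
\end{equation}
By \eqref{hyp}, $\mu\leq\pi\leq C_0\mu$ on $\T$, with $C_0:=1+N_0e^\alpha$.

Let $\mathsf t_h(\en):=\Ee_\phi[\min(1+T_{\pa\phi},e^h)]$ be the truncated mean duration of an excursion from $\pa\phi$. Such an excursion crosses the edge $x$ on average $2\mu(x)$ times. It hits a point $x\in\partial\A_h$ with probability $1/R_x\leq e^{-h}\mu(x)$. So, by \eqref{first},
\begin{equation}\label{trunc}
\mathsf t_h\leq2\mu(\A_h)+\mu(\partial\A_h),\qquad E[\mathsf t_h]\leq Ch^2 .
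\end{equation}

\begin{Lem}\label{fast}
Call $x$ \emph{fast} if $|x|\leq L^3$ and $\Theta(x):=|x|+\sum_{v\in\Ss(x)}\mathsf t_{L^2}(\en_v)\leq L^{11}$. If $x$ is fast, $\pa\phi\leq z\leq x$ and $0<t\leq e^{L^2}$, then
\begin{equation}\label{hit}
\pe_x(T_z>t)\leq CL^{14}e^{\Delta(z,x)}/t .
\end{equation}
For $j\leq L^3$ we have $Q_j(\xi_j\text{ is not fast})\leq CL^{-4}$. Almost surely, for all $a$, the mass of the vertices of $\A_{aL}$ which are not fast tends to $0$ along $\LL$.
\end{Lem}

\begin{proof}
The walk first goes from $x$ to $\pa x$. After that, each visit to a vertex $y$ with $z<y<x$ is followed either by a step along the ancestral line of $\pa x$, or by an excursion into some $\en_v$ with $v\in\Ss(x)$ and $\pa v=y$. By \eqref{green}, the mean number of visits to $y$ before $T_z$ is $\pi(y)R(z,y)\leq CL^3e^{\Delta(z,x)}$. The strong Markov property and the subadditivity of the truncation give
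\[
\Ee_x[\min(T_z,e^{L^2})]\leq CL^3e^{\Delta(z,x)}\Theta(x),
\]
and \eqref{hit} follows. By \eqref{trunc}, $Q_j[\Theta(\xi_j)]\leq CL^7$ for $j\leq L^3$, which gives the second claim. With \eqref{small} for the generations beyond $L^3$, the mass in the last claim has mean $O(1/L)$. This is summable over $\LL$.
\end{proof}

The last estimate is a variant of one used in \cite[Section 3]{HS15}.

\begin{Lem}\label{tail}
Let $C_1:=4C_0$. If $t\geq C_1m\mu(x)$, then
\[
\pe(\lo_m(x)\geq t)\leq C\mu(x)\,\frac mt\,\min\big(1,H(x)/t\big).
\]
\end{Lem}

\begin{proof}
An excursion hits $x$ with probability $p_x=\mu(x)/H(x)$. Given that it does, its number of visits to $x$ is geometric with mean $\pi(x)R_x\in[H(x),C_0H(x)]$. The exponential moment of order $\lambda:=1/(2C_0H(x))$ of this geometric variable is at most $2$. Singling out an excursion which hits $x$, and using $mp_x\leq\lambda t/2$,
\[
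\pe(\lo_m(x)\geq t)\leq e^{-\lambda t}\,2mp_x(1+p_x)^{m-1}\leq2\mu(x)\,\frac mt\cdot\frac t{H(x)}\,e^{-t/(C_1H(x))}.
\]
It remains to note that $se^{-s/C_1}\leq C\min(1,1/s)$ for $s>0$.
\end{proof}

\end{document}
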